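\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}

\numberwithin{equation}{section}

\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\sss}{\mathfrak{s}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\nonM}{\mathrm{non}(\mathcal{M})}
\newcommand{\nonN}{\mathrm{non}(\mathcal{N})}
\newcommand{\covN}{\mathrm{cov}(\mathcal{N})}

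\begin{document}

\title[Independent families and the Grothendieck property]{Independent families in Boolean algebras with the Grothendieck property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that under Martin's axiom and the negation of the continuum hypothesis every infinite Boolean algebra with the Grothendieck property has an independent family of cardinality $\cc$. This answers a question of Koszmider and Shelah. When $\cc<\aleph_\omega$ and at least one of $\dd$, $\nonM$, $\nonN$ is less than $\cc$, we find the exact condition: all such algebras have independent families of cardinality $\cc$ if and only if $\nonN<\nonM=\cc$. The negative half rests on a construction of compact spaces $K$ such that $C(K)$ has the Grothendieck property and all points of $K$ have character less than $\cc$. Consequences for Efimov spaces are given.
\end{abstract}

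\maketitle

\section{Independent families}

All compact spaces are Hausdorff and all measures on them are Radon. The space $P(K)$ of probability measures on $K$ carries the weak$^*$ topology. We identify a Boolean algebra $\A$ with the algebra of clopen subsets of its Stone space $K_\A$. An antichain is a sequence of pairwise disjoint elements, some of which may be zero. A family is centered if all its finite meets are nonzero. A compact space $K$ has the \emph{Grothendieck property} if weak$^*$ convergent sequences in $C(K)^*$ converge weakly, and $\A$ has this property if $K_\A$ does. The least cardinalities of a nonmeager and of a nonnull set of reals are denoted by $\nonM$ and $\nonN$. For these and the other cardinal invariants, and for their values in the standard models, see \cite{bj, blass}.

A \emph{pair} in $K$ will mean a pair $P=(P^0,P^1)$ of disjoint closed subsets of $K$. A family $(P_\alpha)_{\alpha\in T}$ of pairs is \emph{independent} if $\bigcap_{\alpha\in F}P_\alpha^{e(\alpha)}\neq\emptyset$ for every finite $F\subseteq T$ and every $e:F\to\{0,1\}$. If $K=K_\A$, then separating each pair by a clopen set gives an independent family in $\A$. If $|T|=\cc$, then $K$ contains a copy of $\beta\N$. Indeed, $\bigcap_{\alpha}(P^0_\alpha\cup P^1_\alpha)$ maps continuously onto $2^\cc$, and an embedding of $\beta\N$ into $2^\cc$ lifts along this map.

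Koszmider and Shelah \cite{ks} found independent families of cardinality $\cc$ in all infinite algebras with the weak subsequential separation property. They asked whether it is consistent that the Grothendieck property has the same consequence. There are counterexamples under the continuum hypothesis (Talagrand \cite{talagrand}) and in the Sacks and Miller models (Brech \cite{brech}, Sobota and Zdomskyy \cite{sz}).

In the positive direction, it follows from a theorem of Haydon, Levy and Odell \cite{HLO} that an infinite compact space with the Grothendieck property carries a measure of Maharam type at least $\pp$. Under Martin's axiom and $\cc>\omega_1$ this gives an uncountable independent family, by Fremlin's theorem \cite{fremlin}. The measure alone cannot give a family of cardinality $\cc$: under Martin's axiom there are compact spaces which carry measures of type $\cc$ and do not contain $\beta\N$ (see Plebanek \cite{plebanek}). By using the Grothendieck property a second time we obtain:

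\begin{theorem}\label{mainMA}
Assume Martin's axiom and $\cc>\omega_1$. Then every infinite compact space with the Grothendieck property has an independent family of $\cc$ pairs, and so contains $\beta\N$. In particular, every infinite Boolean algebra with the Grothendieck property has an independent family of cardinality $\cc$.
\end{theorem}

Our second theorem determines the answer whenever the following variant of the splitting number $\sss$ is small.

\begin{definition}
A sequence $(m_j)$ of countably additive probability measures on $\N$ is escaping if $m_j(\{k:k\geq j\})=1$ for all $j$. A family $\mathcal S\subseteq\wp(\N)$ splits measures if for every escaping sequence $(m_j)$ there is $S\in\mathcal S$ such that $m_j(S)$ converges neither to $0$ nor to $1$. The least cardinality of such a family is denoted by $\sss_*$.
\end{definition}

By Proposition \ref{bounds} below, $\sss_*<\cc$ holds if any one of $\dd$, $\nonM$, $\nonN$ is less than $\cc$, and also if $\sss<\covN$. We will use the following arithmetical assumption, which is true whenever $\cc<\aleph_\omega$:
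\begin{itemize}
\item[$(\dagger)$] $\cc$ is regular, and for every set $X$ with $|X|<\cc$ there is a family of fewer than $\cc$ countable subsets of $X$ which is cofinal among all countable subsets of $X$.
\end{itemize}

\begin{theorem}\label{maincriterion}
Assume $(\dagger)$ and $\sss_*<\cc$. The following are equivalent:
\begin{enumerate}[(a)]
\item every infinite Boolean algebra with the Grothendieck property has an independent family of cardinality $\cc$;
\item every infinite compact space with the Grothendieck property contains $\beta\N$;
\item $\nonN<\nonM=\cc$.
\end{enumerate}
\end{theorem}

In this section we prove Theorem \ref{mainMA} and the sufficiency of (c). The first step is to find a large measure. The induction below follows the pattern of \cite{HLO}, with eventually different functions in place of pseudointersections. We use Bartoszy\'nski's theorem that for any family of fewer than $\nonM$ functions in $\N^\N$ some function is eventually different from all of them (see \cite[Section 2.4]{bj}).

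\begin{lemma}\label{type}
Suppose that $\cc$ is regular and $\nonM=\cc$. Every infinite compact $K$ with the Grothendieck property carries a probability measure whose measure algebra is isomorphic to that of $2^\lambda$ for some $\lambda\geq\cc$.
\end{lemma}

\begin{proof}
Since $K$ has no nontrivial convergent sequences, it is not scattered. So there are a continuous surjection $g:K\to[0,1]$ and $\mu_0\in P(K)$ whose image under $g$ is the Lebesgue measure. We construct $f_\alpha\in C(K)$ and $\varepsilon_\alpha>0$ for $\alpha<\cc$, and $\mu_\alpha\in P(K)$ for $\alpha\leq\cc$. Writing
$$X_\alpha=\{g^n:n\in\N\}\cup\{f_\beta:\beta<\alpha\}\cup\{|f_\beta-f_\gamma|:\beta,\gamma<\alpha\},$$
we require that $\mu_\beta$ agrees with $\mu_\alpha$ on $X_\alpha$ for $\alpha<\beta$, and that
$$\int|f_\alpha-h|\,d\mu_{\alpha+1}\geq\varepsilon_\alpha\quad\hbox{for all } h\in X_\alpha.$$
At limit stages $\mu_\alpha$ exists by the compactness of $P(K)$.

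Suppose that $\mu=\mu_\alpha$ is given. Its image under $g$ is the Lebesgue measure, so $\mu$ is nonatomic. Let $w(n)=2^{n+1}(n+1)^2$. For each $n$ choose stochastically independent Borel sets $D_{n,s}$, $s\in\N^{w(n)}$, of measure $2^{-n-1}$, and let $\mu_{n,s}$ be the normalized restriction of $\mu$ to $D_{n,s}$. For fixed $n$ the functions $2^{n+1}1_{D_{n,s}}-1$ are orthogonal in $L_2(\mu)$, with squared norms less than $2^{n+1}$. By Bessel's inequality, for each $h\in X_\alpha$ there are at most $w(n)$ indices $s$ such that
\begin{equation}\label{bad}
\Big|\int h\,d\mu_{n,s}-\int h\,d\mu\Big|>\frac{\|h\|}{n+1}.
\end{equation}
Include them in a list $(s_i)_{i<w(n)}$ and put $e_h(n,i)=s_i(i)$. As $|X_\alpha|<\nonM$, there is a function $e$ which agrees with each $e_h$ at only finitely many arguments. Let $s(n)=(e(n,i))_{i<w(n)}$ and $\nu_n=\mu_{n,s(n)}$. For each $h\in X_\alpha$, the index $s(n)$ satisfies (\ref{bad}) for only finitely many $n$. Thus $\nu_n\to\mu$ pointwise on $X_\alpha$.

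The densities of the $\nu_n$ are not uniformly integrable, so $(\nu_n)$ does not converge weakly. By the Grothendieck property it has a weak$^*$ cluster point $\nu\neq\mu$, and $\nu$ agrees with $\mu$ on $X_\alpha$. Let $\mu_{\alpha+1}=(\mu+\nu)/2$, and choose $f_\alpha$ and $\varepsilon_\alpha$ with $\int f_\alpha\,d(\nu-\mu)=2\varepsilon_\alpha>0$. For $h\in X_\alpha$ we get
$$2\varepsilon_\alpha=\int(f_\alpha-h)\,d(\nu-\mu)\leq2\int|f_\alpha-h|\,d\mu_{\alpha+1},$$
which completes the construction.

For some $\varepsilon>0$ there are $\cc$ many $\alpha$ with $\varepsilon_\alpha\geq\varepsilon$, and the corresponding $f_\alpha$ are $\varepsilon$-separated in $L_1(\mu_\cc)$. So one of the countably many homogeneous components of $\mu_\cc$ has Maharam type $\lambda\geq\cc$. By Maharam's theorem its normalization is the required measure.
\end{proof}

For the rest of the section assume that $\cc$ is regular and $\nonM=\cc>\omega_1$. Fix an infinite compact $K$ with the Grothendieck property and a measure $\mu$ given by Lemma \ref{type}. We identify its measure algebra $\B$ with that of $2^\lambda$, and use the same symbol for a Borel subset of $K$ and for its class in $\B$.

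For $I\subseteq\lambda$ let $\B_I$ be the complete subalgebra of elements depending on the coordinates in $I$. For $B\in\B$ let $p_I(B)$ be the least element of $\B_I$ above $B$; it is the set where the conditional expectation of $1_B$ with respect to $\B_I$ is positive. Every element of $\B$ lies in $\B_J$ for some countable $J$. By Fubini's theorem:
\begin{enumerate}[(i)]
\item if $B\in\B_J$, then $p_I(B)=p_{I\cap J}(B)$;
\item if $B_i\in\B_{J_i}$ for $i<n$ and the sets $J_i\setminus R$ are pairwise disjoint, then $p_R(\bigwedge_{i<n}B_i)=\bigwedge_{i<n}p_R(B_i)$.
\end{enumerate}
For a pair $P$ put
$$S_I(P)=p_I(P^0)\wedge p_I(P^1),$$
and fix a countable $J(P)\subseteq\lambda$ with $P^0,P^1\in\B_{J(P)}$.

\begin{lemma}\label{dense}
If $|I|<\cc$ and $B\in\B$ is nonzero, then $B\wedge S_I(P)\neq0$ for some pair $P$.
\end{lemma}

\begin{proof}
A coordinate outside $I$ gives a Borel set $C\subseteq K$ of measure $1/2$ which is stochastically independent of $\B_I$. Take closed sets $P^0\subseteq C$ and $P^1\subseteq K\setminus C$ of measure greater than $1/2-\delta$. Since $P^0\leq p_I(P^0)\wedge C$, we have $\mu(p_I(P^0))>1-2\delta$, and similarly for $P^1$. So $\mu(S_I(P))>1-4\delta$, and $\delta=\mu(B)/4$ works.
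\end{proof}

Given a transfinite sequence $(P_\alpha)$ of pairs we will write
$$I_\alpha=\bigcup_{\beta<\alpha}J(P_\beta),\qquad S_\alpha=S_{I_\alpha}(P_\alpha).$$
The next lemma is a version of the argument by which Plebanek \cite{plebanek} passes from centered families to independent ones.

\begin{lemma}\label{free}
For every sequence $(P_\alpha)_{\alpha<\cc}$ of pairs there are $T\subseteq\cc$ and $R\subseteq\lambda$ with $|R|<|T|=\cc$ such that $S_\alpha\in\B_R$ for all $\alpha\in T$, and such that $(P_\alpha)_{\alpha\in T'}$ is independent whenever $T'\subseteq T$ and $\{S_\alpha:\alpha\in T'\}$ is centered.
\end{lemma}

\begin{proof}
If $\alpha$ has cofinality $\omega_1$, then $J(P_\alpha)\cap I_\alpha\subseteq I_\rho$ for some $\rho<\alpha$. By the pressing down lemma one $\rho$ works for all $\alpha$ in a stationary set $T$. Let $R=I_\rho$. By (i), $S_\alpha=S_R(P_\alpha)$ for $\alpha\in T$. If $\beta<\alpha$ are in $T$, then $J(P_\beta)\cap J(P_\alpha)\subseteq I_\alpha\cap J(P_\alpha)\subseteq R$. So by (ii), for every finite $F\subseteq T'$ and $e:F\to\{0,1\}$,
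$$p_R\Big(\bigwedge_{\alpha\in F}P_\alpha^{e(\alpha)}\Big)=\bigwedge_{\alpha\in F}p_R(P_\alpha^{e(\alpha)})\geq\bigwedge_{\alpha\in F}S_\alpha\neq0.$$
Hence $\bigcap_{\alpha\in F}P_\alpha^{e(\alpha)}$ has positive measure.
\end{proof}

Under Martin's axiom a family of $\cc$ nonzero elements of $\B$ need not have a centered subfamily of cardinality $\cc$. So we have to choose the pairs in such a way that all the $S_\alpha$ are centered from the start.

\begin{proof}[Proof of Theorem \ref{mainMA}]
Martin's axiom implies that $\cc$ is regular and $\nonM=\cc$, so the preceding lemmas apply. By Lemma \ref{free} it is enough to construct $(P_\alpha)_{\alpha<\cc}$ with $\{S_\alpha:\alpha<\cc\}$ centered. Suppose that the $P_\beta$ have been chosen for $\beta<\alpha$, with $\{S_\beta:\beta<\alpha\}$ centered. Let $I=I_\alpha$, and let $\mathcal F\subseteq\B_I$ consist of $1$ and all finite meets of these $S_\beta$. Both $I$ and $\mathcal F$ have cardinality less than $\cc$. We need a pair $P$ such that $S_I(P)\wedge S\neq0$ for all $S\in\mathcal F$.

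Let $\mathcal E$ be the set of nonzero $B\in\B_I$ such that $B\leq S_I(Q)$ for some pair $Q$. By Lemma \ref{dense}, $\mathcal E$ is dense in $\B_I$. Let $\Q$ consist of the tuples $(B_0,\dots,B_{k-1};S)$ with $k\in\N$, $B_i\in\mathcal E$ and $S\in\mathcal F$. A condition $(B'_0,\dots,B'_{k'-1};S')$ extends $(B_0,\dots,B_{k-1};S)$ if
$$k'\geq k,\quad S'\leq S,\quad B_i'\leq B_i\ \hbox{ for } i<k,\quad B'_i\leq S\ \hbox{ for } k\leq i<k'.$$
Two conditions of the same length are compatible if $B_i\wedge B'_i\neq0$ for all $i$. Every uncountable family of nonzero elements of a measure algebra has an uncountable pairwise compatible subfamily. Applying this to one coordinate after another, we see that $\Q$ is c.c.c.

For each $n$ the conditions of length greater than $n$ are dense in $\Q$. For each $S\in\mathcal F$ so are the conditions whose last entry is below $S$. Martin's axiom gives a filter meeting all these sets. The entries $B_n$ of its members form a centered family, which we extend to an ultrafilter $u_n$ of $\B_I$. By the definition of the order,
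\begin{equation}\label{converge}
\hbox{every $S\in\mathcal F$ belongs to $u_n$ for all but finitely many $n$.}
\end{equation}
By the definition of $\mathcal E$ there are pairs $Q_n$ with $S_I(Q_n)\in u_n$.

For $i\in\{0,1\}$ we have $p_I(Q^i_n)\in u_n$, so $u_n\cup\{Q_n^i\}$ extends to an ultrafilter $z^i_n$ of $\B$. By compactness there is a point $y^i_n\in K$ lying in every closed set whose class belongs to $z_n^i$. Then the class of every open neighborhood of $y_n^i$ belongs to $z_n^i$. Also $y_n^i\in Q^i_n$, and so $y^0_n\neq y^1_n$.

The measures $\delta_{y^1_n}-\delta_{y^0_n}$ have norm $2$ and lie in $\ell_1(K)$, which has the Schur property. Hence they do not converge to $0$ weakly, and by the Grothendieck property they do not converge to $0$ in the weak$^*$ topology. So there are $f\in C(K)$, reals $r<s$ and an infinite $M\subseteq\N$ such that $f(y_n^0)<r$ and $f(y^1_n)>s$ for $n\in M$. Put
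$$P^0=\{x\in K: f(x)\leq r\},\qquad P^1=\{x\in K:f(x)\geq s\}.$$
For $n\in M$ we have $P^i\in z_n^i$, and therefore $p_I(P^i)\in z^i_n\cap\B_I=u_n$ for both $i$. Thus $S_I(P)\in u_n$ for infinitely many $n$. By (\ref{converge}), $S_I(P)$ meets every member of $\mathcal F$, and we can take $P_\alpha=P$.
\end{proof}

\begin{proposition}\label{positive}
Assume $(\dagger)$ and $\nonN<\nonM=\cc$. Then every infinite compact space with the Grothendieck property has an independent family of $\cc$ pairs.
\end{proposition}

\begin{proof}
Use Lemma \ref{dense} to choose $(P_\alpha)_{\alpha<\cc}$ with all $S_\alpha\neq0$, and let $T$ and $R$ be as in Lemma \ref{free}. By $(\dagger)$ there is a countably infinite $J\subseteq\lambda$ such that $S_\alpha\in\B_J$ for $\cc$ many $\alpha\in T$. Regard these $S_\alpha$ as subsets of $2^J$, and take $X\subseteq2^J$ of full outer measure with $|X|=\nonN$. By the Lebesgue density theorem each of these sets has density one at some point of $X$. So $\cc$ many of them have density one at the same point. They form a centered family, and Lemma \ref{free} applies.
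\end{proof}

\section{The Grothendieck property without large independent families}

In this section we construct the algebras needed for the other half of Theorem \ref{maincriterion}. We begin by locating $\sss_*$ among the usual invariants. Recall that $\max(\bb,\sss)\leq\min(\dd,\nonM)$.

\begin{proposition}\label{bounds}
We have $\sss\leq\sss_*\leq\min(\nonN,\max(\bb,\sss))$. If $\sss<\covN$, then $\sss_*=\sss$.
\end{proposition}

\begin{proof}
Dirac measures show that $\sss\leq\sss_*$. Let $(m_j)$ be escaping. The sets $\{S:m_j(S)\to0\}$ and $\{S:m_j(S)\to1\}$ are disjoint tail events in $\wp(\N)$ which are exchanged by complementation. By the zero-one law both are null, so $\sss_*\leq\nonN$.

Kamburelis and W\c eglorz \cite{kw} proved that there is a family of $\max(\bb,\sss)$ sets such that, for every partition of $\N$ into finite sets, some member of the family includes infinitely many pieces and is disjoint from infinitely many pieces. We can partition $\N$ into finite intervals $H$ with $m_{\min H}(H)>3/4$. Hence this family splits measures.

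For the last assertion we may therefore assume $\sss<\min(\bb,\covN)$. Let $\mathcal S$ be a splitting family of cardinality $\sss$, and suppose that $(m_j)$ witnesses that it does not split measures. Replacing sets by their complements, assume that $m_j(S)\to0$ for all $S\in\mathcal S$. Since $\sss<\bb$, we can pass to a subsequence with $\sum_jm_j(S)<\infty$ for all $S\in\mathcal S$. For each $S\in\mathcal S$, by the Borel--Cantelli lemma, almost every $x\in\N^\N$ with respect to $\prod_jm_j$ has infinite range almost disjoint from $S$. Since $\sss<\covN$, one $x$ works for all $S\in\mathcal S$, which is impossible for a splitting family.
\end{proof}

Both constructions use two standard facts. The first is a consequence of the Dieudonn\'e--Grothendieck theorem (see \cite[Theorem VII.14]{diestel}). If $\A$ fails the Grothendieck property, then there are a weak$^*$ null sequence $(\nu_n)$ of signed measures on $K_\A$, an antichain $(A_n)$ in $\A$ and $\varepsilon>0$ such that
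\begin{equation}\label{witness}
\nu_n(A_n)>\varepsilon\quad\hbox{for all } n.
\end{equation}

The second is the usual argument with almost disjoint families (cf. \cite{haydon, brech}). Let $\D$ be a subalgebra of $\wp(\N)$ containing the finite sets. We say that an antichain $(V_k)$ is \emph{$\D$-resolved in $\A$ by $h$} if $h:\D\to\A$ preserves $0$, finite joins and finite nonempty meets, and $h(\{k\})=V_k$ for all $k$.

\begin{lemma}\label{ad}
Suppose that $(V_k)$ is $\D$-resolved in $\A$ by $h$ and that $(\nu_n)$ is a sequence of signed measures on $K_\A$. Every uncountable almost disjoint subfamily of $\D$ has a member $D$ such that $\nu_n(h(D))=\sum_{k\in D}\nu_n(V_k)$ for all $n$.
\end{lemma}

\begin{proof}
For $D$ in the family, the closed sets $h(D)\setminus\bigcup_{k\in D}V_k$ are pairwise disjoint. So one of them is null for every $|\nu_n|$.
\end{proof}

When both $\nonM$ and $\nonN$ are small, the algebra itself can be small. For a related construction of small algebras with the Nikodym property see \cite{sobota}.

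\begin{proposition}\label{small}
Assume $(\dagger)$ and $\max(\nonM,\nonN)<\cc$. Then there is an infinite Boolean algebra of cardinality less than $\cc$ with the Grothendieck property.
\end{proposition}

\begin{proof}
For $f\in\prod_k\{0,1\}^{k+1}$ and $r\in2^\N$ let $D(f,r)=\{k:f(k)=r|(k+1)\}$. For fixed $f$ these sets are almost disjoint. For fixed $r$ the map $f\mapsto D(f,r)$ is a continuous open surjection onto $\wp(\N)$. Let $\D$ be generated by the finite sets and the sets $D(f,r)$, where $f$ and $r$ range over nonmeager sets of cardinality $\nonM$. By the Kuratowski--Ulam theorem, every comeager subset of $\wp(\N)$ includes an uncountable almost disjoint subfamily of $\D$.

Next we attach fewer than $\cc$ antichains to each countable algebra $\CC\subseteq\wp(\N)$. Let $T_k$ be the countable discrete set of all $2^k$-tuples of pairwise disjoint elements of $\CC$. Fix a nonmeager $F\subseteq\prod_kT_k$ with $|F|=\nonM$. Fix also $X\subseteq\prod_k\{0,\dots,2^k-1\}$ with $|X|=\nonN$ which is nonnull for the product of the uniform measures. Given $f\in F$, $x\in X$ and $m\in\N$, write $B_k=f(k)(x(k))$ and attach to $\CC$ the antichain
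$$V_k=\emptyset\ \ (k<m),\qquad V_k=B_k\setminus\bigcup_{m\leq j<k}B_j\ \ (k\geq m).$$

Build a continuous increasing chain $(\A_\gamma)_{\gamma\leq\omega_1}$ of subalgebras of $\wp(\N)$ of cardinality less than $\cc$, starting from the algebra of finite and cofinite sets. Given $\A_\gamma$, use $(\dagger)$ to choose a cofinal family of fewer than $\cc$ of its countable subalgebras. Obtain $\A_{\gamma+1}$ by adding $\bigcup_{k\in D}V_k$ for all $D\in\D$ and all antichains $(V_k)$ attached to members of this family. Let $\A=\A_{\omega_1}$.

Suppose that $(\nu_n)$, $(A_n)$ and $\varepsilon$ are as in (\ref{witness}). All the $A_n$ lie in one of the chosen countable algebras $\CC$. Passing to a subsequence, assume that $\sigma(C)=\lim_n|\nu_n|(C)$ exists for all $C\in\CC$. Call $k$ good for $f$ if each entry of $f(k)$ is a set $A_n$ whose index satisfies $|\nu_n|(C)<\sigma(C)+\varepsilon/4$ for all $C$ in the finite algebra generated by the entries of $f(0),\dots,f(k-1)$. For comeager many $f$ infinitely many $k$ are good. Fix such an $f\in F$.

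The expected value of $\sigma(B_k)$, as a function of $x$, is at most $2^{-k}\sigma(1)$. So there are $x\in X$ and $m$ with $\sum_{j\geq m}\sigma(B_j)<\varepsilon/4$. Let $(V_k)$ be the corresponding antichain. If $k\geq m$ is good and $B_k=A_n$, then
$$\nu_n(V_k)\geq\nu_n(A_n)-|\nu_n|\Big(\bigcup_{m\leq j<k}B_j\Big)>\varepsilon/2.$$
Each $n$ satisfies $\nu_n(V_k)>\varepsilon/2$ for only finitely many $k$. It follows that for every $l$ the closed set
$$\Big\{D\subseteq\N:\Big|\sum_{k\in D}\nu_n(V_k)\Big|\leq\varepsilon/4\ \hbox{ for all } n\geq l\Big\}$$
is nowhere dense: for infinitely many $k$ it contains no two sets which differ exactly at $k$. Thus for comeager many $D$ the sums $\sum_{k\in D}\nu_n(V_k)$ do not tend to $0$. By the choice of $\D$ and Lemma \ref{ad}, $(\nu_n)$ is not weak$^*$ null, a contradiction.
\end{proof}

When $\nonN=\cc$ small algebras need not exist. In the Cohen model, for instance, every infinite compact space of weight less than $\cc$ has a nontrivial convergent sequence (see \cite{briandow}). We will keep the characters of points small instead. We need one more lemma, whose proof is a standard fragmentability argument (cf. \cite{namioka}).

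\begin{lemma}\label{dichotomy}
Let $L$ be compact, let $(\mu_n)$ be a sequence in $P(L)$, and let $C$ be the set of its cluster points. If every measure in the closed convex hull of $C$ is purely atomic, then a subsequence of $(\mu_n)$ converges.
\end{lemma}

\begin{proof}
We first show that for every $\varepsilon>0$ every nonempty relatively open $O\subseteq C$ has a nonempty relatively open subset of norm diameter at most $\varepsilon$. Suppose not. Since the norm is weak$^*$ lower semicontinuous, we can choose nonempty relatively open sets $O_s\subseteq O$, $s\in\{0,1\}^{<\N}$, such that $\overline{O_{s0}}\cup\overline{O_{s1}}\subseteq O_s$ and $\|\sigma-\sigma'\|>\varepsilon$ whenever $\sigma\in\overline{O_{s0}}$ and $\sigma'\in\overline{O_{s1}}$. The compact set $Z=\bigcap_n\bigcup_{|s|=n}\overline{O_s}$ maps continuously onto $2^\N$, and members of different fibers are at distance greater than $\varepsilon$.

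Take $\rho\in P(Z)$ whose image on $2^\N$ is nonatomic. Its barycenter $\beta$ is concentrated on a countable set $Q\subseteq L$. For every closed $H\subseteq L$ we have $\beta(H)=\int\sigma(H)\,d\rho(\sigma)$, because $\rho$ is Radon and $1_H$ is the infimum of a downward directed family of continuous functions. Applying this to finite subsets of $Q$, we see that $\rho$-almost every $\sigma$ lies in $\ell_1(Q)$. So the separable space $\ell_1(Q)$ meets uncountably many fibers, which is impossible.

Consequently there are nonempty relatively open $G_j\subseteq C$ with $\overline{G_{j+1}}\subseteq G_j$ whose norm diameters tend to $0$. Their intersection is a single measure $\sigma$. Choose decreasing open neighborhoods $W_j$ of $\sigma$ in $P(L)$ with $\overline{W_j}\cap C\subseteq G_j$, and $n_0<n_1<\dots$ with $\mu_{n_j}\in W_j$. Then $\sigma$ is the only cluster point of $(\mu_{n_j})$.
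\end{proof}

\begin{theorem}\label{character}
Assume $(\dagger)$ and $\sss_*<\nonN=\cc$. Then there is an infinite Boolean algebra $\A$ with the Grothendieck property such that every point of $K_\A$ has character less than $\cc$.
\end{theorem}

We will resolve antichains of two kinds. The first kind is in the spirit of the constructions of Fedorchuk \cite{fedorchuk} and Dow \cite{dow}, and prevents disjointly supported measures from converging to a measure with an atom. The second kind deals with nonatomic limits. As in the examples of Haydon \cite{haydondual} and Plebanek \cite{plebanek}, it uses $\cc$ closed sets of positive measure such that each point lies in fewer than $\cc$ of them.

\begin{proof}
Note that $\cc>\omega_1$. Fix an algebra $\D\subseteq\wp(\N)$ with $|\D|<\cc$ which contains the finite sets, a family which splits measures, and an uncountable almost disjoint family of infinite sets of even numbers. Its Stone space $Y$ is a compactification of the discrete space $\N$, and $Y^*=Y\setminus\N$ is infinite.

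\medskip
\noindent\emph{The inverse system.}
We define a continuous increasing chain of sets $(\Gamma_\gamma)_{\gamma\leq\omega_1}$ of cardinality at most $\cc$, and closed sets $L_\gamma\subseteq Y^{\Gamma_\gamma}$ which project onto the earlier ones. Let $\Gamma_0=\emptyset$, so that $L_0$ is a point, and take inverse limits at limit stages. Clopen sets are identified with their preimages in the later spaces.

For an antichain $V=(V_k)$ of clopen subsets of $L_\gamma$ let $F_V=L_\gamma\setminus\bigcup_kV_k$. There are at most $\cc$ such antichains. Below we choose a family $\V_\gamma$ of them such that
\begin{equation}\label{pointsmall}
|\{V\in\V_\gamma:x\in F_V\}|<\cc\quad\hbox{for every } x\in L_\gamma.
\end{equation}
We then let $\Gamma_{\gamma+1}$ be the disjoint union of $\Gamma_\gamma$ and $\V_\gamma$. The space $L_{\gamma+1}$ consists of all $x\in L_\gamma\times Y^{\V_\gamma}$ such that
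$$x(V)=k\iff x|\Gamma_\gamma\in V_k\qquad\hbox{for all } V\in\V_\gamma \hbox{ and } k\in\N.$$
This set is closed and projects onto $L_\gamma$. Each $V\in\V_\gamma$ is $\D$-resolved in the clopen algebra of $L_{\gamma+1}$ by $h_V(D)=\{x:x(V)\in\overline D\}$, the closure being taken in $Y$. Finally, $K=L_{\omega_1}$ and $\A$ is the clopen algebra of $K$.

For $x\in L_\gamma$, $\gamma\leq\omega_1$, let $I(x)=\{V\in\Gamma_\gamma:x(V)\in Y^*\}$. By (\ref{pointsmall}) and the regularity of $\cc$ we have $|I(x)|<\cc$. For each $V\in\V_\beta$ fix a countable set $d(V)\subseteq\Gamma_\beta$ of coordinates on which all the $V_k$ depend. Call $\Delta\subseteq\Gamma_\gamma$ \emph{saturated} if $d(V)\subseteq\Delta$ for all $V\in\Delta$. Every countable set lies in a countable saturated one. For $x,y\in L_\gamma$ and saturated $\Delta$,
\begin{equation}\label{determined}
\hbox{if $x$ and $y$ agree on $I(x)\cap\Delta$, then they agree on $\Delta$.}
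\end{equation}
This follows by induction on the stage $\beta$ at which $V\in\Delta$ was added. If $V\notin I(x)$, then $x(V)=k$ for some $k\in\N$. Since $x$ and $y$ agree on $d(V)$, we get $y|\Gamma_\beta\in V_k$, and so $y(V)=k$.

In particular, each $x\in K$ is determined by its coordinates in $I(x)$. So $\{x\}$ is an intersection of fewer than $\cc$ clopen sets, and $x$ has character less than $\cc$.

\medskip
\noindent\emph{The choice of $\V_\gamma$.}
Fix $\gamma<\omega_1$ and write $L=L_\gamma$. Represent $\Gamma_\gamma$ as the union of a continuous nondecreasing chain $(\Lambda_\eta)_{\eta<\cc}$ of saturated sets of cardinality less than $\cc$, with $\Lambda_0=\emptyset$. The \emph{height} of $x\in L$ is the least $\eta$ with $I(x)\subseteq\Lambda_\eta$. Let $\A_\eta$ be the algebra of clopen subsets of $L$ generated by the sets $h_V(D)$ with $V\in\Lambda_\eta$ and $D\in\D$. Then $|\A_\eta|<\cc$, so by $(\dagger)$ we can fix a cofinal family of fewer than $\cc$ countable subalgebras of $\A_\eta$. If $\CC$ is one of them, we call $(\eta,\CC)$ a \emph{chart}. For any algebra $\CC$ of clopen sets let $q_\CC:L\to K_\CC$ be the canonical surjection.

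Fix a chart $(\eta,\CC)$ and let $q=q_\CC$. A point $t\in K_\CC$ is \emph{admissible} if all points of $q^{-1}(t)$ have height at least $\eta$. A sequence $(m_n)$ in $P(K_\CC)$ is \emph{diffuse} if some measure $m$ in the closed convex hull of its cluster points dominates a nonzero positive nonatomic measure $\tau$ which is concentrated on a Borel set of admissible points. The chart contributes the following antichains to $\V_\gamma$.

\emph{First kind.} For each admissible $t$ we take one antichain $V$ with $F_V=q^{-1}(t)$. It exists since $q^{-1}(t)$ is a closed $G_\delta$ set.

\emph{Second kind.} Write $K_\CC=\{t_\zeta:\zeta<\cc\}$, allowing repetitions. Assign distinct ordinals $\xi<\cc$ to all couples consisting of an antichain $(A_n)$ of clopen subsets of $L$ and a diffuse sequence $(m_n)$. Consider the couple with index $\xi$, and let $m$ and $\tau$ witness that $(m_n)$ is diffuse. Since $K_\CC$ is metrizable, $\tau$ is nonatomic and $\nonN=\cc$, the set $\{t_\zeta:\zeta<\xi\}$ is $\tau$-null. So it is disjoint from some compact set $E$ of admissible points with $\tau(E)>0$. Put $\delta=m(E)/2$, and take clopen sets $K_\CC=U_0\supseteq U_1\supseteq\dots$ with intersection $E$. As $m(U_j)>\delta$, some cluster point of $(m_n)$ gives $U_j$ measure greater than $\delta$. Hence there are $n_0<n_1<\dots$ with $m_{n_j}(U_j)>\delta$. We take the antichain
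\begin{equation}\label{secondkind}
V_{2j}=A_{n_j}\cap q^{-1}(U_j),\qquad V_{2j+1}=q^{-1}(U_j\setminus U_{j+1})\setminus\bigcup_{i\leq j}V_{2i}.
\end{equation}
It satisfies $F_V\subseteq q^{-1}(E)$.

Let us check (\ref{pointsmall}). If $x\in F_V$ and $V$ comes from $(\eta,\CC)$, then $q_\CC(x)$ is admissible, so $\eta$ is at most the height of $x$. There are fewer than $\cc$ such charts. Each of them contributes at most one $V$ of the first kind with $x\in F_V$. If $q_\CC(x)=t_\zeta$, then the antichains of the second kind with $x\in F_V$ come from indices $\xi\leq\zeta$. So (\ref{pointsmall}) follows from the regularity of $\cc$, and the construction is complete. The space $K$ is infinite: $\V_0$ contains the antichain all of whose terms are empty, and hence $L_1$ maps onto $Y^*$.

\begin{claim}\label{claimfirst}
If $x\in L=L_\gamma$ and $G$ is a $G_\delta$ set containing $x$, then $x\in F_V\subseteq G$ for some $V\in\V_\gamma$ of the first kind.
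\end{claim}

Choose a countable saturated $\Delta$ such that all points which agree with $x$ on $\Delta$ lie in $G$. Let $\eta$ be least with $I(x)\cap\Delta\subseteq\Lambda_\eta$. By (\ref{determined}), the intersection of the members of $\A_\eta$ containing $x$ is included in $G$. By compactness the same holds for countably many of them. Take a chart $(\eta,\CC)$ such that $\CC$ contains these countably many sets and all $V_k$ with $V\in I(x)\cap\Delta$ and $k\in\N$. The fiber of $q_\CC$ through $x$ is included in $G$. Each point $y$ of this fiber satisfies $I(y)\supseteq I(x)\cap\Delta$, and so has height at least $\eta$. Thus $q_\CC(x)$ is admissible, which proves the claim.

\begin{claim}\label{claimsecond}
If $\sigma\in P(L_\gamma)$ is not purely atomic, then for some chart $(\eta,\CC)$ the image of $\sigma$ on $K_\CC$ dominates a nonzero positive nonatomic measure concentrated on a Borel set of admissible points.
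\end{claim}

A nonatomic measure on a Stone space admits finite clopen partitions into arbitrarily small pieces. So it has a nonatomic image on the Stone space of some countable subalgebra. Applying this to the nonatomic part of $\sigma$, we see that there is a least $\eta<\cc$ such that the image of $\sigma$ on $K_{\A_\eta}$ is not purely atomic. Let $\sigma'\neq0$ be the restriction of $\sigma$ to the complement of the preimages of the atoms of that image. There is a countable algebra $\CC_0\subseteq\A_\eta$ such that all fibers of $q_{\CC_0}$ are $\sigma'$-null. Its members depend on a countable saturated set $\Delta\subseteq\Lambda_\eta$ of coordinates.

For $\zeta<\eta$ let $N_\zeta=\{x\in L:I(x)\cap\Delta\subseteq\Lambda_\zeta\}$. By (\ref{determined}), two points of $N_\zeta$ which agree on $\Lambda_\zeta$ lie in the same fiber of $q_{\CC_0}$. By the minimality of $\eta$, the measure $\sigma'$ is concentrated on countably many fibers of the projection to $Y^{\Lambda_\zeta}$. Hence $\sigma'(N_\zeta)=0$. The sets $\Delta\cap\Lambda_\zeta$ form a well-ordered chain of subsets of a countable set, so there are only countably many distinct $N_\zeta$. Therefore $\sigma'$ is concentrated on $H=L\setminus\bigcup_{\zeta<\eta}N_\zeta$, and all points of $H$ have height at least $\eta$.

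Take a chart $(\eta,\CC)$ such that $\CC$ contains $\CC_0$ and all $V_k$ with $V\in\Delta$ and $k\in\N$. Then $H$ is the preimage under $q_\CC$ of a Borel set, which consists of admissible points. The image of $\sigma'$ on $K_\CC$ is as required.

\begin{claim}\label{claimthird}
Let $(A_n)$ be an antichain of clopen subsets of $L_\gamma$, and let $\mu_n\in P(L_{\gamma+1})$ satisfy $\mu_n(A_n)=1$. Then no subsequence of $(\mu_n)$ converges to a measure with an atom.
\end{claim}

Otherwise we may assume that $\mu_n\to\sigma$ and $\sigma(\{y\})=a>0$. As $\sigma(A_n)=0$ for all $n$, the point $y$ lies in no $A_n$. By Claim \ref{claimfirst} there is $V\in\V_\gamma$ such that
$$y\notin\bigcup_kV_k\supseteq\bigcup_nA_n.$$
Choose decreasing clopen neighborhoods $W_j$ of $y$ such that $\sigma(W_j)\to a$ and $W_j\cap V_k=\emptyset$ for $k<j$. Choose $n_0<n_1<\dots$ with $0<\mu_{n_j}(W_j)\to a$, and let $\tau_j$ be the normalized restriction of $\mu_{n_j}$ to $W_j$. If $C$ is clopen and $y\notin C$, then for every $i$,
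$$\limsup_j\mu_{n_j}(W_j\cap C)\leq\sigma(W_i\cap C)\leq\sigma(W_i)-a.$$
So $\tau_j\to\delta_y$. Since $\tau_j$ is concentrated on $\bigcup_{k\geq j}V_k$, the formula $m_j(\{k\})=\tau_j(V_k)$ defines an escaping sequence. For every $D\in\D$ the numbers $m_j(D)=\tau_j(h_V(D))$ converge to $0$ or to $1$. This contradicts the choice of $\D$ and proves the claim.

\medskip
\noindent\emph{The Grothendieck property.}
Suppose that $(\nu_n)$, $(A_n)$ and $\varepsilon$ are as in (\ref{witness}). By the Hahn decomposition and regularity we can shrink the $A_n$ so that $\nu_n^+(A_n)>\varepsilon$ and $\nu_n^-(A_n)\to0$. Passing to a subsequence, assume that $a_i=\lim_n|\nu_n|(A_i)$ exists for each $i$. Then $\sum_ia_i<\infty$. Since also $\lim_i|\nu_n|(A_i)=0$ for each $n$, we can pass to a further subsequence such that
$$|\nu_n|(A_i)\leq a_i+2^{-\max(i,n)}\quad\hbox{whenever } i\neq n.$$
The sequence $(\nu_n)$ is weak$^*$ null, so dominated convergence gives
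\begin{equation}\label{offdiagonal}
\lim_n\sum_{i\neq n}\nu_n(B_i)=0\quad\hbox{for every choice of clopen sets } B_i\subseteq A_i.
\end{equation}

Let $\mu_n$ be the normalized restriction of $\nu_n^+$ to $A_n$. All the $A_n$ come from one $L_\gamma$ with $\gamma<\omega_1$. Consider the images of the $\mu_n$ on $L_{\gamma+1}$. By Claim \ref{claimthird} and Lemma \ref{dichotomy}, the closed convex hull of their cluster points contains a measure which is not purely atomic. By Claim \ref{claimsecond} at stage $\gamma+1$, there is a chart $(\eta,\CC)$ of that stage for which the images $m_n$ of the $\mu_n$ on $K_\CC$ form a diffuse sequence.

Let $V\in\V_{\gamma+1}$ be the antichain (\ref{secondkind}) associated with $(A_n)$ and $(m_n)$. Then $V_{2j}\subseteq A_{n_j}$ and $\mu_{n_j}(V_{2j})=m_{n_j}(U_j)>\delta$. Hence
$$\liminf_j\nu_{n_j}(V_{2j})\geq\varepsilon\delta.$$
By Lemma \ref{ad} there is an infinite set $D\in\D$ of even numbers such that $\nu_n(h_V(D))=\sum_{k\in D}\nu_n(V_k)$ for all $n$. By (\ref{offdiagonal}) we get $\nu_{n_j}(h_V(D))>\varepsilon\delta/2$ for all sufficiently large $j$ with $2j\in D$. This is impossible for a weak$^*$ null sequence.
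\end{proof}

\begin{proof}[Proof of Theorem \ref{maincriterion}]
Proposition \ref{positive} shows that (c) implies (a) and (b). If (c) fails, then either $\nonN=\cc$ or $\max(\nonM,\nonN)<\cc$. Accordingly, Theorem \ref{character} or Proposition \ref{small} gives an infinite algebra $\A$ with the Grothendieck property such that all points of $K_\A$ have character less than $\cc$. By Posp\'{\i}\v sil's theorem $\beta\N$ has points of character $\cc$. So $K_\A$ does not contain $\beta\N$, and both (a) and (b) fail.
\end{proof}

For example, among the standard models of $\cc=\omega_2$, statement (a) holds in the random and Laver models and fails in the Cohen model. It also fails in the model of Judah and Shelah \cite{js} where $\sss=\omega_1$ and $\mathrm{add}(\mathcal N)=\cc=\omega_2$, since there $\sss_*=\sss$ by Proposition \ref{bounds}. So in Theorem \ref{mainMA} it is not enough to assume that all cardinals in Cicho\'n's diagram are equal to $\cc>\omega_1$. Under $(\dagger)$, the only case left open by our theorems and \cite{talagrand} is that $\sss_*=\cc>\omega_1$ while Martin's axiom fails. In particular, the following remains open:

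\begin{question}
Does $\pp=\cc>\omega_1$ imply that every infinite Boolean algebra with the Grothendieck property has an independent family of cardinality $\cc$?
\end{question}

\section{Efimov's problem}

An Efimov space is an infinite compact space which contains neither a nontrivial convergent sequence nor a copy of $\beta\N$ (see \cite{hart}). Statement (b) of Theorem \ref{maincriterion} says exactly that no Efimov space has the Grothendieck property, and the question of \cite{ks} was proposed as a weak form of Efimov's problem.

Dow and Shelah \cite{dowshelah} constructed an Efimov space from $\bb=\cc$. Thus Martin's axiom with $\cc>\omega_1$ refutes Efimov's dichotomy for sequences of points, while by Theorem \ref{mainMA} it proves the dichotomy for sequences of measures. Since $K$ fails the Grothendieck property if and only if $C(K)$ has a complemented copy of $c_0$ (see \cite{cembranos}), we can state this as follows.

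\begin{corollary}
Assume Martin's axiom and $\cc>\omega_1$. For every infinite compact space $K$, either $C(K)$ has a complemented subspace isomorphic to $c_0$, or $K$ contains $\beta\N$.
\end{corollary}

The corresponding consequence of \cite{HLO} has a weaker second alternative, namely that $\ell_\infty$ is a quotient of $C(K)$. The two alternatives can differ even for spaces with the Grothendieck property. The hypothesis of the next corollary holds in the model of \cite{js} mentioned above.

\begin{corollary}
Assume $(\dagger)$ and $\sss_*<\nonM=\nonN=\cc$. Then there is an Efimov space $K$ with the Grothendieck property such that $\ell_\infty$ is a quotient of $C(K)$.
\end{corollary}

\begin{proof}
Let $K$ be the space of Theorem \ref{character}. By Lemma \ref{type}, $L_1(2^\cc)$ embeds into $C(K)^*$. Argyros \cite{argyros} proved that if $\kappa\geq\omega_2$ and $L_1(2^\kappa)$ embeds into the dual of a Banach space $X$, then $\ell_1(\kappa)$ embeds into $X$. So $C(K)$ contains $\ell_1(\cc)$. A surjective operator from $\ell_1(\cc)$ onto $\ell_\infty$ extends to $C(K)$, because $\ell_\infty$ is injective.
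\end{proof}

\bibliographystyle{amsplain}
\begin{thebibliography}{99}

\bibitem{argyros} S. Argyros, \emph{On nonseparable Banach spaces}, Trans. Amer. Math. Soc. 270 (1982), 193--216.

\bibitem{bj} T. Bartoszy\'nski, H. Judah, \emph{Set theory. On the structure of the real line}, A K Peters, 1995.

\bibitem{blass} A. Blass, \emph{Combinatorial cardinal characteristics of the continuum}, in: Handbook of set theory, Springer, 2010, 395--489.

\bibitem{brech} C. Brech, \emph{On the density of Banach spaces $C(K)$ with the Grothendieck property}, Proc. Amer. Math. Soc. 134 (2006), 3653--3663.

\bibitem{briandow} W. Brian, A. Dow, \emph{Small cardinals and small Efimov spaces}, arXiv:1901.06055.

\bibitem{cembranos} P. Cembranos, \emph{$C(K,E)$ contains a complemented copy of $c_0$}, Proc. Amer. Math. Soc. 91 (1984), 556--558.

\bibitem{diestel} J. Diestel, \emph{Sequences and series in Banach spaces}, Springer, 1984.

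\bibitem{dow} A. Dow, \emph{Efimov sequences and the splitting number}, Topology Proc. 29 (2005), 105--113.

\bibitem{dowshelah} A. Dow, S. Shelah, \emph{An Efimov space from Martin's axiom}, Houston J. Math. 39 (2013), 1423--1435.

\bibitem{fedorchuk} V. V. Fedorchuk, \emph{A compact space having the cardinality of the continuum with no convergent sequences}, Math. Proc. Cambridge Philos. Soc. 81 (1977), 177--181.

\bibitem{fremlin} D. H. Fremlin, \emph{On compact spaces carrying Radon measures of uncountable Maharam type}, Fund. Math. 154 (1997), 295--304.

\bibitem{hart} K. P. Hart, \emph{Efimov's problem}, in: Open problems in topology II, Elsevier, 2007, 171--177.

\bibitem{haydondual} R. Haydon, \emph{On dual $L^1$-spaces and injective bidual Banach spaces}, Israel J. Math. 31 (1978), 142--152.

\bibitem{haydon} R. Haydon, \emph{A non-reflexive Grothendieck space that does not contain $\ell_\infty$}, Israel J. Math. 40 (1981), 65--73.

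\bibitem{HLO} R. Haydon, M. Levy, E. Odell, \emph{On sequences without weak$^*$ convergent convex block subsequences}, Proc. Amer. Math. Soc. 100 (1987), 94--98.

\bibitem{js} H. Judah (J. Ihoda), S. Shelah, \emph{Souslin forcing}, J. Symbolic Logic 53 (1988), 1188--1207.

\bibitem{kw} A. Kamburelis, B. W\c eglorz, \emph{Splittings}, Arch. Math. Logic 35 (1996), 263--277.

\bibitem{ks} P. Koszmider, S. Shelah, \emph{Independent families in Boolean algebras with some separation properties}, Algebra Universalis 69 (2013), 305--312.

\bibitem{namioka} I. Namioka, \emph{Radon--Nikod\'ym compact spaces and fragmentability}, Mathematika 34 (1987), 258--281.

\bibitem{plebanek} G. Plebanek, \emph{Nonseparable Radon measures and small compact spaces}, Fund. Math. 153 (1997), 25--40.

\bibitem{sobota} D. Sobota, \emph{The Nikodym property and cardinal characteristics of the continuum}, Ann. Pure Appl. Logic 170 (2019), 1--35.

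\bibitem{sz} D. Sobota, L. Zdomskyy, \emph{Convergence of measures in forcing extensions}, Israel J. Math. 232 (2019), 501--529.

\bibitem{talagrand} M. Talagrand, \emph{Un nouveau $C(K)$ qui poss\`ede la propri\'et\'e de Grothendieck}, Israel J. Math. 37 (1980), 181--191.

\end{thebibliography}

\end{document}
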